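\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\G}{\mathsf G}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}
\title{The sharp threshold for the acceleration of flame fronts\\ by small random advection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine how much random advection is needed to change the speed of a curved flame in a wide channel when thermal expansion is taken into account. The model is the forced Michelson--Sivashinsky equation. If $L$ is the width of the channel and $\lambda_c$ the neutral wavelength, the critical size of the advection is $\exp\{-(8\G/\pi+o(1))L/\lambda_c\}$, where $\G$ is Catalan's constant. We show that (i) below this size the flame keeps its shape, and its position has exponentially amplified Brownian fluctuations, and (ii) above it, an exponentially small advection raises the flame speed by an amount of order one, starting at an explicit deterministic time.
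\end{abstract}

\section{Introduction}

A basic question in turbulent combustion is how the position and the speed of a flame respond to a weak random flow. Henderson and Souganidis~\cite{HS} answered it for two models in which the flame does not act on the gas. They showed that the correction to the front solves a Hamilton--Jacobi equation forced by white noise. In the simplest case, the front has Brownian fluctuations as small as the advection.

Real flames expand the gas. This makes flat fronts unstable, by the mechanism of Darrieus and Landau, and it changes the answer completely. In a narrow channel the flame settles into a steady curved shape. In a wide channel the steady shape still exists and has no unstable eigenvalue, yet in computations even round-off errors cover it with wrinkles. The accepted explanation goes back to Zeldovich, Istratov, Kidin, and Librovich~\cite{ZIKL} and to Joulin~\cite{Joulin}: a disturbance born at the tip of the flame grows by a huge factor before it is swept to the side.

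Here we prove that this picture is correct for the nonlinear equation, and we find the exact exponential rate of the critical noise.

\subsubsection*{The model}

For weak thermal expansion, the displacement $h$ of the front toward the fresh gas solves the forced Michelson--Sivashinsky equation~\cite{Siv,MS,CJ}, which we take as our starting point:
\begin{equation}\label{eq:MS}
 h_t=\frac\e2h_{xx}+\frac12h_x^2+\Lambda h+f\qquad\text{in }\ \T\times\R_+ .
\end{equation}
Here $\T=\R/2\pi\Z$, $\Lambda e^{ikx}=|k|e^{ikx}$, and $f$ is the advection in the direction of propagation. Lengths and times are scaled by the width $L$ of the channel, and $\e=2\lambda_c/L$, where $\lambda_c$ is the shortest unstable wavelength. Without $\Lambda h$, \eqref{eq:MS} has the form of the viscous limit equation of~\cite{HS}.

When $f=0$, the steady curved flame is the traveling wave $h_*(x)+Vt$ of Thual, Frisch, and H\'enon~\cite{TFH}, known as the giant cusp. Its speed $V$ tends to $1/2$ as $\e\to0$. We start from $h_*$ and take $f=\sigma F$, where $F$ is a stationary Gaussian field of size one that varies on the scale $\e$. With $\av\cdot$ the average over $\T$, the advance of the flame due to the advection is
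\[
 H(t):=\av{h(\cdot,t)-h_*}-Vt .
\]

\subsubsection*{The threshold}

Write $\sigma=e^{-s/\e}$ and set
\[
 s_*:=\frac{16\G}\pi=4.66\ldots,\qquad \G=\sum_{n\ge0}\frac{(-1)^n}{(2n+1)^2}.
\]
In rough form the results are as follows; Theorems~\ref{thm:stable}, \ref{thm:BM}, and~\ref{thm:fast} give the exact versions.

\begin{theorem}
If $s>s_*$, then, with probability tending to one, the flame stays exponentially close to a translate of $h_*$ for a doubly exponential time. Moreover, $H$ is asymptotically a Brownian motion multiplied by $\sigma e^{(s_*+o(1))/\e}$.
\end{theorem}

\begin{theorem}
If $0<s<s_*$, there is an explicit $t_s\in(0,\infty)$ such that, for each small $\tau>0$ and with probability tending to one, the flame is exponentially close to $h_*+Vt$ up to time $t_s-\tau$, while $H(t_s+\tau)>\tau^2$.
\end{theorem}

In physical terms, advection of size $\sigma\ll1$ accelerates the flame once the width exceeds
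\[
 L_c=\Big(\frac{\pi}{8\G}+o(1)\Big)\lambda_c\log\frac1\sigma ,
\]
and, for a fixed ratio $L/L_c>1$, the gain in speed does not vanish with $\sigma$. The second theorem concerns the onset of the acceleration. We do not determine the long-time speed of the wrinkled flame that follows, nor whether it diverges with $L$ for fixed $\sigma$.

\subsubsection*{A simple computation and a numerical comparison}

The value of $s_*$ is not the one given by following a wave packet along real rays. Near the tip $h_*'\approx-x/\pi$, so the wave number of a packet decays according to $\dot k=-k/\pi$, while its amplitude grows at the rate $k-\e k^2/2$. Integrating over the unstable band $0<k<2/\e$ gives the factor $e^{\pi/\e}$. The true factor is exponentially larger, because the relevant rays are complex.

The difference is visible in computations. Karlin~\cite[Table~1]{K04} calculated the Kreiss constant of the linearization at $h_*$, a measure of its transient growth. In our notation, his values for $1/\e=1,\dots,6$ have the successive ratios
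\[
 47,\quad 64,\quad 76,\quad 81,\quad 92 .
\]
(The later entries level off, which he attributes to round-off.) For comparison, $e^{s_*}\approx106$ and $e^\pi\approx23$.

\subsubsection*{Connections with earlier works}

The pole solutions of~\eqref{eq:MS}, the giant cusp, and its limiting shape were found in~\cite{TFH}; see also Joulin and Denet~\cite{JD}. Vaynblat and Matalon~\cite{VM} analyzed the eigenvalues of the linearization. The sensitivity to noise was studied by formal asymptotics in~\cite{ZIKL,Joulin} and numerically by Cambray and Joulin~\cite{CJ} and Karlin~\cite{K02,K04}. These works point to an exponentially small threshold, whereas Olami, Galanti, Kupervasser, and Procaccia~\cite{OGKP} argued from the pole dynamics for a power of $L$. Our results decide in favor of the former. We know of no earlier rigorous determination of the threshold, or of the rate of transient growth for the linearized equation.

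The same mechanism is believed to govern Saffman--Taylor fingers; see Bensimon~\cite{Ben}. The question is also a counterpart of the transition threshold problem for shear flows, surveyed by Bedrossian, Germain, and Masmoudi~\cite{BGM}, where the thresholds are algebraic.

Three known ideas enter the proofs. Schr\"odinger operators whose potential has only positive frequencies are triangular, as exploited by Gasymov~\cite{Gas}. The zeros of solutions of heat equations move as interacting particles~\cite{Cal,TFH}. Finally, Lemma~\ref{lem:contact} is a maximum principle version of the propagation of analytic singularities of Hanges~\cite{Han} and Sj\"ostrand~\cite{Sj}.

\subsubsection*{Organization of the paper}

Section~\ref{sec:results} contains the assumptions and the precise statements. In Section~\ref{sec:linear} we rewrite~\eqref{eq:MS} as a linear equation in the upper half-plane and state the a priori bounds. Sections~\ref{sec:below} and~\ref{sec:above} treat the two sides of the threshold. The a priori bounds are proved in Section~\ref{sec:apriori}.

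\section{Assumptions and Results}\label{sec:results}

\subsection{The assumptions}

The giant cusp bifurcates, and is neutrally stable, when $1/\e-1/2$ is an integer. The first assumption removes a set of widths of density zero around these values. It is in force throughout.

\begin{assumption}\label{ass:e}
$1/\e=N+\beta$, where $N\in\mathbb N$ and $|\beta|\le\frac12-\e$.
\end{assumption}

The giant cusp and its speed are
\begin{equation}\label{eq:cusp}
 h_*(x)=\e\sum_{j=1}^N\log(2\cosh\eta_j+2\cos x),\qquad V=\frac12(1-\e^2\beta^2),
\end{equation}
where $0<\eta_1<\dots<\eta_N$ is the unique solution (see Section~\ref{sec:cusp}) of
\begin{equation}\label{eq:eta}
 \frac\e2\sum_{k\ne j}\coth\frac{\eta_j-\eta_k}2+\frac\e2\sum_{k}\coth\frac{\eta_j+\eta_k}2=1,\qquad 1\le j\le N .
\end{equation}
The tip is at $x=0$ and the cusp at $x=\pi$.

We always take $f$ real and continuous in time with values in $C^\infty(\T)$, and $h$ denotes the solution of~\eqref{eq:MS} with $h(\cdot,0)=h_*$. It is global and smooth in $x$, since the nonlinearity drops out of the $L^2$ estimate for $h_x$.

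\begin{assumption}\label{ass:F}
$f=\sigma F$, where $\sigma=e^{-s/\e}$ for a fixed $s>0$, and
\[
 F(x,t)=\sum_{k\in\Z}\sqrt{\e Q(\e k)}\,w_k(t/\e)\,e^{ikx}.
\]
Here $Q$ is a positive even Schwartz function, $w_{-k}=\overline{w_k}$, and $w_0,w_1,\dots$ are independent stationary Ornstein--Uhlenbeck processes with $\E\,w_k(t)\overline{w_k(0)}=e^{-|t|}$, real for $k=0$ and circular complex for $k\ge1$.
\end{assumption}

Thus $F$ is a periodized version of a field whose correlation length and time are fixed in physical units. Gaussian concentration gives, for $\lambda\ge1$,
\begin{equation}\label{eq:tail}
 P\Big(\sup_{t\le T}\|F(t)\|_{H^1}>\e^{-C}\lambda\Big)\le C(1+T)e^{-\lambda^2}.
\end{equation}

The amplification achieved in time $t$ is described by a variational problem. Let
\begin{equation}\label{eq:J}
 A(y):=\frac4\pi\arctan e^{-y/2},\qquad
 J(t):=\min\Big\{\frac12\int_0^t\big(\dot y^2+A(y)^2\big):\ y\ge0,\ y(0)=y(t)=0\Big\}.
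\end{equation}
We call the functional in~\eqref{eq:J} the action. The solution of $\ddot y=AA'$ with maximum $\bar y>0$ is a symmetric concave \emph{arch} with $\dot y^2=A(y)^2-A(\bar y)^2$. Its duration and action are
\[
 t=\int_0^{\bar y}\frac{2\,dy}{\sqrt{A(y)^2-A(\bar y)^2}},\qquad
 J(t)=2\int_0^{\bar y}\sqrt{A(y)^2-A(\bar y)^2}\,dy+\frac t2A(\bar y)^2 .
\]
Indeed, $A^2$ is convex on $[0,\infty)$, so the arch is the unique minimizer for its duration, and every $t>0$ occurs. It follows that $J'(t)=A(\bar y)^2/2>0$. Also $J(t)\ge2\int_0^{\bar y}A$, while going up and down with $|\dot y|=A(y)$ costs less than $2\int_0^\infty A$. Hence $J$ increases from $0$ to
\[
 J(\infty)=2\int_0^\infty A(y)\,dy=s_* .
\]

\subsection{Below the threshold}

The stability result is deterministic.

\begin{theorem}\label{thm:stable}
Let $T\in(0,\infty]$, $s>J(T)$, and $\delta>0$. If $\e$ is small enough, $T'\le T$, and $\|f(t)\|_{H^1}\le e^{-s/\e}$ on $[0,T')$, then there is a $C^1$ function $X$, with $X(0)=0$, such that, on $[0,T')$,
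\begin{equation}\label{eq:stable}
 \|h(\cdot,t)-h_*(\cdot-X(t))-Vt-H(t)\|_{H^2}+|\dot X(t)|+|\dot H(t)|\le e^{-(s-J(T)-\delta)/\e}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:BM}
Let Assumption~\ref{ass:F} hold with $s>s_*$.
\begin{enumerate}[(i)]
\item For each $\delta>0$, with probability tending to one, \eqref{eq:stable} holds with $T=\infty$ for all $t\le\exp(e^{\delta/2\e})$.
\item There are constants $D_\e$, given by~\eqref{eq:D}, with $\e\log D_\e\to s_*$, such that, if $T_\e=e^{\theta/\e}$ and $0<\theta<(s-s_*)/2$, then
\[
 t\longmapsto\frac{H(T_\e t)}{\sigma D_\e\sqrt{T_\e}}
\]
converges in distribution in $C([0,1])$ to a standard Brownian motion.
\end{enumerate}
\end{theorem}

\subsection{Above the threshold}

The next result shows that Theorem~\ref{thm:stable} is sharp for every $T$, that a typical random flow achieves the worst case, and that the effect is to speed the flame up.

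\begin{theorem}\label{thm:fast}
Let Assumption~\ref{ass:F} hold with $0<s<s_*$, and let $t_s=J^{-1}(s)$. There is $\tau_0>0$ such that, for each $\tau\in(0,\tau_0)$, there is $c_\tau>0$ for which, with probability tending to one as $\e\to0$,
\[
 \sup_{t\le t_s-\tau}\|h(\cdot,t)-h_*-Vt\|_{H^2}\le e^{-c_\tau/\e}
 \qquad\text{and}\qquad H(t_s+\tau)>\tau^2 .
\]
\end{theorem}

In particular, the mean speed of the flame over $[t_s-\tau,t_s+\tau]$ exceeds $1/2+\tau/3$.

\subsection{Discussion of the proofs and notation}

\subsubsection*{Main difficulties}

Treating the nonlinearity as a source in the linearized equation applies the amplification twice, and so requires $s>2s_*$. To reach $s_*$, we write~\eqref{eq:MS} exactly as a heat equation whose potential depends on $h$ but is holomorphic in the upper half-plane. Holomorphic perturbations of the potential are not amplified. We see this by estimating solutions on horizontal lines and strips whose height moves in time, which is also where $J$ comes from.

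The noise destroys the pole structure of $h$. However, the unforced heat equation with the \emph{same} potential has a solution with exactly $N$ zeros in the half-plane. These zeros shadow the flame and obey the classical pole dynamics, up to a small error.

Above the threshold, we have to follow the disturbance past the time when it stops being small. The potential is then out of control on the real axis. But if the flame has not advanced, an energy estimate controls the potential slightly above the axis. There the disturbance must keep growing, and subharmonicity yields a contradiction.

\subsubsection*{Notation}

We write $z=x+iy$ and $\zeta=e^{iz}$, and we identify $2\pi$-periodic functions of $z$ with functions of $\zeta$. The norm of $L^q(\T,dx/2\pi)$ is $\|\cdot\|_q$, and
\[
 [Y]_y:=\sup_{x\in\R}|Y(x+iy)| .
\]
Constants $c,C>0$ do not depend on $\e$, which is always assumed small, and $o(1)$ refers to $\e\to0$.

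\section{The reduction to a linear problem}\label{sec:linear}

Set
\begin{equation}\label{eq:Yb}
 Y:=\exp\frac{h+ix-Vt}\e,\qquad
 b:=\Lambda h-ih_x+\frac{\e^2\beta^2}2=\frac{\e^2\beta^2}2+2\sum_{k\ge1}k\hat h_k\zeta^k .
\end{equation}
A direct computation turns~\eqref{eq:MS} into
\begin{equation}\label{eq:Y}
 \e Y_t=\frac{\e^2}2Y_{xx}+bY+fY .
\end{equation}
Let $Y_*$ and $b_*$ be the functions~\eqref{eq:Yb} for $h=h_*+Vt$. With $r_j=e^{-\eta_j}$,
\begin{equation}\label{eq:star}
 Y_*=e^{i\beta z}\prod_{j=1}^N(1+r_j\zeta)(1+\zeta/r_j),\qquad
 b_*=\frac{\e^2\beta^2}2+2\e\sum_{j=1}^N\frac{r_j\zeta}{1+r_j\zeta}.
\end{equation}
For each $y\ge0$, both $|Y_*|$ and $\Re b_*$ are even in $x$ and decrease on $[0,\pi]$.

To describe their limits, we define, for $|x|\le\pi$ and $y\ge0$,
\[
 a(z):=\frac4\pi\arctan e^{iz/2},\qquad b_0:=\frac{a^2}2,\qquad
 \Phi_0(z):=\int_y^\infty\Re a(x+iy')\,dy' .
\]
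Then $a(iy)=A(y)$ and
\begin{equation}\label{eq:a}
 -\partial_y\Phi_0=\Re a=\frac2\pi\arctan\frac{\cos(x/2)}{\sinh(y/2)},\qquad
 -\partial_x\Phi_0=\Im a=\frac2\pi\operatorname{artanh}\frac{\sin(x/2)}{\cosh(y/2)} .
\end{equation}
The function $b_0$ is holomorphic in $|\zeta|<1$. The function $\Phi_0$ is nonnegative, vanishes for $x=\pm\pi$, and is extended periodically. Its maximum $s_*/2$ is attained only at $z=0$.

\begin{lemma}\label{lem:cusp}
\begin{enumerate}[(i)]
\item $h_*+Vt$ solves~\eqref{eq:MS} with $f=0$, and $\eta_1\ge c\e^2$. In particular, each derivative of $h_*$ is bounded by a power of $1/\e$.
\item As $\e\to0$, $b_*\to b_0$ locally uniformly in $\{|\zeta|\le1,\ \zeta\ne-1\}$, $\e\log[Y_*]_y\to\Phi_0(iy)$ locally uniformly in $y\ge0$, and $h_*\to\Phi_0$ in $H^1(\T)$. Moreover,
\begin{equation}\label{eq:Pi}
 0\le\log\big(e^{\beta y}Y_*(iy)\big)\le C\e^{-3}e^{-y}.
\end{equation}
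\item Suppose that $z_j(0)=\pi+i\eta_j$ and
\begin{equation}\label{eq:poles}
 \dot z_j=-i-\frac\e2\sum_{k\ne j}\cot\frac{z_j-z_k}2-\frac\e2\sum_k\cot\frac{z_j-\bar z_k}2+e_j(t),
\end{equation}
where $|e_j|\le\mu\le e^{-c/\e}$. Then $X:=N^{-1}\sum_j\Re z_j-\pi$ satisfies $|\dot X|\le\mu$, and $|z_j-X-\pi-i\eta_j|\le\e^{-C}\mu$.
\end{enumerate}
\end{lemma}

A potential $b$ is \emph{admissible} if it is continuous in time with values in the smooth functions on $\{|\zeta|\le1\}$, is holomorphic inside, and equals $\e^2\beta^2/2$ at $\zeta=0$. We denote by $\U(t,t')$ the solution operator of
\begin{equation}\label{eq:Z}
 \e Z_t=\frac{\e^2}2Z_{xx}+bZ
\end{equation}
on continuous functions $Z$ such that $e^{-i\beta x}Z$ is periodic. For $b=b_*$ we write $\U_*$.

Let $\cA$ be the set of $Z$ for which $e^{-i\beta z}Z$ is holomorphic in $|\zeta|<1$ and continuous up to the boundary. Its value at $\zeta=0$ is the \emph{leading coefficient} of $Z$. The spaces $\zeta^{-m}\cA$ are invariant under the heat flow and under multiplication by $b$, hence under $\U$. On $\cA$, the leading coefficient is conserved. For a holomorphic solution, $\ell:=\e\log|Z|$ satisfies, away from the zeros of $Z$,
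\begin{equation}\label{eq:ell}
 \ell_t=\frac\e2\ell_{xx}+\frac12\big(\ell_x^2-\ell_y^2\big)+\Re b,\qquad \ell_{xx}+\ell_{yy}=0 .
\end{equation}

\begin{lemma}\label{lem:line}
Let $b$ be admissible and $t>t'$. Then $\U(t,t')Z$ extends holomorphically to the upper half-plane. For every $H^1$ path $y\ge0$ with $y(t')=0$,
\[
 [\U(t,t')Z]_{y(t)}\le[Z]_{y(t')}\exp\frac1\e\int_{t'}^t\Big(\frac12\dot y^2+\max_x\Re b(x+iy,\cdot)\Big).
\]
If $Z\in\zeta^{-m}\cA$, the path may start at any height.
\end{lemma}

\begin{proof}
Let $Z\in\zeta^{-m}\cA$ be smooth. At a maximum of $\ell$ on the line of height $y(t)$, \eqref{eq:ell} gives $\ell_t+\dot y\ell_y\le\dot y\ell_y-\frac12\ell_y^2+\Re b\le\frac12\dot y^2+\Re b$. This proves the bound. Such $Z$ are dense, and the bound shows that the approximating solutions converge uniformly on strips.
\end{proof}

When $b$ is close to $b_*$, the integral above is at most the action of the path plus $o(1)$. The main a priori bound measures the solution against $|Y_*|$, which is exponentially smaller at the cusp than at the tip, and it holds for all times.

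\begin{lemma}\label{lem:main}
Let $\delta>0$. If $\e$ is small enough, $b$ is admissible, and $\|b-b_*\|_\infty\le\e$ on $[t',t]$, then:
\begin{enumerate}[(i)]
\item if $|Z|\le|Y_*|$ on $\R$, then $|\U(t,t')Z|\le e^{(J(t-t')+\delta)/\e}|Y_*|$ on $\R$;
\item if $t-t'\ge\e^{-4}$ and $Z^a\in\cA$ has leading coefficient $1$, then for every $Z$ there is $\gamma\in\mathbb C$ such that
\[
 [\U(t,t')(Z-\gamma Z^a)]_0\le e^{-\e^2(t-t')/4}[Z]_0[Z^a]_0 .
\]
\end{enumerate}
\end{lemma}

Lemmas~\ref{lem:cusp} and~\ref{lem:main} are proved in Section~\ref{sec:apriori}. We will also use the following remark. Suppose that $\|b-b_*\|_\infty\le\mu\le\e$. The solution operator for $b_*+\lambda(b-b_*)$ is holomorphic in $\lambda$, so the Schwarz lemma on $|\lambda|\le\e/\mu$ shows:
\begin{equation}\label{eq:Schwarz}
 \parbox{.83\textwidth}{a pointwise bound on $\U Z$, valid for all admissible potentials within $\e$ of $b_*$, holds for $(\U-\U_*)Z$ with the extra factor $2\mu/\e$.}
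\end{equation}

In the next two sections, unless stated otherwise, $b$ is the potential~\eqref{eq:Yb} of the solution $h$, and
\[
 Y^a(t):=\U(t,0)Y_* .
\]
This function belongs to $\cA$ and has leading coefficient $1$.

\section{Front asymptotics below the threshold}\label{sec:below}

\subsection{The proof of Theorem~\ref{thm:stable}}

Let $r=s-J(T)$. We may assume that $\delta<r/2$, and we set $\mu=e^{-(r-\delta/2)/\e}$ and $\mu_1=e^{-r/2\e}$.

For small $t$, $Y^a$ has no real zeros and has $N$ simple zeros $z_j(t)$, modulo $2\pi$, in the upper half-plane. Define $X$ as in Lemma~\ref{lem:cusp}(iii), and let $v=h-h_*(\cdot-X)-Vt-H$. We work on the maximal interval on which $Y^a$ has no real zeros and
\begin{equation}\label{eq:boot}
 |z_j-X-\pi-i\eta_j|\le\mu_1,\qquad|\dot X|\le\mu_1,\qquad\|v\|_{H^2}\le\mu_1,\qquad[Y^a]_0\le2[Y_*]_0 ,
\end{equation}
and we improve each of these conditions. Averaging~\eqref{eq:MS} gives
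\begin{equation}\label{eq:Hdot}
 \dot H=\av{h_*'(\cdot-X)v_x}+\tfrac12\av{v_x^2}+\av f .
\end{equation}

\emph{Step 1: $Y$ is nearly a multiple of $Y^a$.} Fix $t$ and let $t'=\max\{0,t-\e^{-4}\}$. By~\eqref{eq:boot} and~\eqref{eq:Hdot}, on $[t',t]$ the potential $b$ is within $\e$ of $b_*(\cdot-X(t))$, and $|Y|$ is within a factor $2$ of $e^{H(t)/\e}|Y_*(\cdot-X(t))|$. Duhamel's formula and Lemma~\ref{lem:main}(i), translated by $X(t)$, give
\[
 |Y(t)-\U(t,t')Y(t')|\le\mu|Y(t)|\qquad\text{on }\R .
\]
If $t'=0$, then $\U(t,t')Y(t')=Y^a(t)$. Otherwise we use Lemma~\ref{lem:main}(ii) with $Z^a=Y^a(t')$. Since $h_*$ is bounded, the error is at most $e^{C/\e-1/(4\e^2)}|Y(t)|$. In both cases there is $\gamma=\gamma(t)$ such that
\begin{equation}\label{eq:shadow}
 \gamma Y^a(t)=(1+O(\mu))\,Y(t)\qquad\text{on }\R .
\end{equation}
In particular, no real zero appears.

\emph{Step 2: the motion of the zeros.} Factor
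\[
 Y^a=e^{iz/\e}Pe^{\psi},\qquad P(z):=\prod_{j=1}^N4\sin\frac{z-z_j}2\sin\frac{z-\bar z_j}2 ,
\]
where $\psi$ is holomorphic in $|\zeta|<1$ and continuous up to the boundary. On $\R$, both $P$ and $e^{-ix/\e}Y$ are positive. Hence, by~\eqref{eq:shadow}, $\Im\psi$ is within $C\mu$ of a constant, and $|\psi'(z)|\le C\mu/y$. The leading coefficient of $e^{iz/\e}P$ has modulus one, so $\Re\psi=0$ at $\zeta=0$. Therefore $\|\Re\psi\|_2\le C\mu$ as well.

By~\eqref{eq:Z}, a simple zero moves with velocity $-\frac\e2Y^a_{zz}/Y^a_z$. This is~\eqref{eq:poles} with $e_j=-\e\psi'(z_j)$. Since $\Im z_j\ge c\e^2$, Lemma~\ref{lem:cusp}(iii) gives
\[
 |\dot X|+|z_j-X-\pi-i\eta_j|\le\e^{-C}\mu .
\]

\emph{Step 3: the shape of the front.} It follows that $|\e\log P-h_*(\cdot-X)|\le\e^{-C}\mu$ on $\R$. By~\eqref{eq:shadow}, $h-Vt=\e\log|\gamma|+\e\log P+\e\Re\psi+O(\mu)$. Since $\av v=0$, we obtain
\begin{equation}\label{eq:Hgamma}
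 \|v\|_2+\big|H-\e\log|\gamma|\big|\le\e^{-C}\mu .
\end{equation}
Together with~\eqref{eq:shadow} and $\|v\|_\infty\le C\mu_1$, this yields $[Y^a]_0\le(1+o(1))[Y_*]_0$. Finally,
\[
 v_t=\frac\e2v_{xx}+h_*'(\cdot-X)(v_x+\dot X)+\frac12v_x^2+\Lambda v+f-\dot H .
\]
The energy estimate, \eqref{eq:boot}, and $\|v_{xx}\|_2\le\|v\|_2^{1/3}\|v_{xxx}\|_2^{2/3}$ give
\[
 \frac d{dt}\|v_{xx}\|_2^2\le-\|v_{xx}\|_2^2+\e^{-C}\big(\|v\|_2^2+\|f_x\|_2^2+\dot X^2\big).
\]
Hence $\|v\|_{H^2}\le\e^{-C}\mu$. As $\e^{-C}\mu\ll\mu_1$, all of~\eqref{eq:boot} has been improved, and the interval is $[0,T')$. The bound on $\dot H$ follows from~\eqref{eq:Hdot}. \qed

\subsection{The proof of Theorem~\ref{thm:BM}}

Part (i) follows from Theorem~\ref{thm:stable} and~\eqref{eq:tail}. We prove (ii).

\emph{Step 1: the adjoint mode.} Since $|2\beta|<1$, the Frobenius method gives a solution $Y^\dagger=e^{-i\beta z}(1+O(\zeta))$ of $\frac{\e^2}2Z''+b_*Z=0$, with a series that converges beyond $|\zeta|=1$. Let $\omega=Y^\dagger Y_*=1+\sum_{k\ge1}\hat\omega_k\zeta^k$ and
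\begin{equation}\label{eq:D}
 D_\e^2:=\e^2\Big(2Q(0)+\sum_{k\ge1}Q(\e k)|\hat\omega_k|^2\Big).
\end{equation}
Computing the Wronskian, we find that $R=Y^\dagger/Y_*$ satisfies $R'=-2i\beta Y_*^{-2}$. Let $\Pi(y)=e^{\beta y}Y_*(iy)$, which decreases to $1$. Integrating by parts along the imaginary axis gives
\[
 R(0)=\Pi(0)^{-2}+\int_0^\infty e^{2\beta y}\,d(\Pi^{-2}) .
\]
This is the mean of $e^{2\beta y}$ under a probability measure on $[0,\infty)$ whose tail is at most $C\e^{-3}e^{-y}$, by~\eqref{eq:Pi}. Thus $\e^C\le R(0)\le\e^{-C}$. Since $|Y_*|$ decreases in $|x|$, we have, on $[-\pi,\pi]$,
\[
 \omega=R(0)Y_*^2-2i\beta Y_*^2\int_0^xY_*^{-2}=R(0)Y_*^2+O(1).
\]
In particular,
\[
 \hat\omega_{2N}=\frac{R(0)}{2\pi}\int_{-\pi}^\pi e^{2h_*/\e}\cos(2\beta x)\,dx+O(1).
\]
By Lemma~\ref{lem:cusp}(i) and (ii), $e^{2h_*/\e}$ concentrates at $x=0$, where $2h_*\to s_*$. So $\|\omega\|_\infty$, $|\hat\omega_{2N}|$, and $D_\e$ are all $e^{(s_*+o(1))/\e}$.

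The pairing $\av{Y^\dagger Z}$ is conserved by $\U_*$, and $\av{Y^\dagger Y_*}=1$. This identifies $\gamma$ in Lemma~\ref{lem:main}(ii) when $Z^a=Y_*$. For $t-t'\ge\e^{-4}$ and periodic $\phi$, we obtain
\begin{equation}\label{eq:proj}
 \big\|Y_*^{-1}\U_*(t,t')(\phi Y_*)-\av{\omega\phi}\big\|_\infty\le e^{-\e^2(t-t')/5}\|\phi\|_\infty .
\end{equation}

\emph{Step 2: the linear response.} Let $r=s-s_*$, and write $O_*(\mu)$ for a quantity bounded by $\mu e^{o(1)/\e}$, uniformly in $t\le T_\e$. By~\eqref{eq:tail} and Theorem~\ref{thm:stable}, with probability tending to one, $\|F\|_{H^1}\le\e^{-C}$ and $\|h-h_*-Vt\|_{H^2}=O_*(e^{-(r-\theta)/\e})$ on $[0,T_\e]$. By~\eqref{eq:shadow}, \eqref{eq:Hgamma}, and Duhamel's formula, on $\R$,
\[
 H=-\e\log\Big|\frac{Y^a}Y\Big|+O_*(e^{-r/\e}),\qquad
 1-\frac{Y^a}Y=\frac\sigma{\e Y}\int_0^t\U(t,t')(FY)(t')\,dt' .
\]
The last expression is $O_*(e^{-(r-\theta)/\e})$ by Lemma~\ref{lem:main}(i). We linearize the logarithm, replace $Y$ by $Y_*$, and replace $\U$ by $\U_*$ using~\eqref{eq:Schwarz}. Each step costs $O_*(e^{-2(r-\theta)/\e})$, and $2(r-\theta)>r$. We then apply~\eqref{eq:proj}, noting that the times with $t-t'\le\e^{-4}$ contribute $O_*(e^{-r/\e})$. The result is
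\[
 H(t)=\sigma\int_0^t\av{F(t')\Re\omega}\,dt'+O_*(e^{-r/\e}).
\]
The error is negligible compared with $\sigma D_\e\sqrt{T_\e}=e^{-(r-\theta/2+o(1))/\e}$. The integrand is a stationary Ornstein--Uhlenbeck process with correlation time $\e$ and variance $D_\e^2/2\e$. The invariance principle for its integral finishes the proof. \qed

\section{Front asymptotics above the threshold}\label{sec:above}

\subsection{The propagation of lower bounds}

The next lemma says that a solution which attains the bound of Lemma~\ref{lem:line} at one point of an arch continues to attain it along the arch. The potential need only be controlled near the arch.

\begin{lemma}\label{lem:contact}
Let $y>0$ solve $\ddot y=AA'$ on $[t_a,t_b]$. Let $p=\dot y$, $\dot I=\frac12(p^2+A(y)^2)$, and $B_t=\{|z-iy(t)|\le\rho\}$, where $\rho\le\frac12\min\{1,\min y\}$. For a holomorphic solution $Z$ of~\eqref{eq:Z}, set
\[
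 m_K(t):=\max_{B_t}\big(\e\log|Z|-\Psi_K\big),\qquad
 \Psi_K:=I(t)+p(t)(\Im z-y(t))+\frac K2|z-iy(t)|^2 .
\]
For each $K>0$ there is $\theta_K>0$, depending only on $K$, with the following property. If $t_b-t_a\le\theta_K$, $\vartheta<\rho^2/6$,
\[
 \sup_{[t_a,t_b]}m_K\le\vartheta,\qquad m_{K+2}(t_a)\ge-\vartheta,\qquad
 \int_{t_a}^{t_b}\Big(\max_{B_t}|b-b_0|+\e(K+2)\Big)dt\le\vartheta ,
\]
then $m_{K+2}(t_b)\ge-5\vartheta$.
\end{lemma}

\begin{proof}
Write $z-iy(t)=x+i\xi$ and $d^2=x^2+\xi^2$. Since $b_0$ is real on the imaginary axis, there is an absolute constant $C_0$ with $\Re b_0\ge\frac12A^2+AA'\xi-C_0d^2$ in $B_t$. Let
\[
 k(t)=K+2-(t-t_a)/\theta_K,\qquad 1/\theta_K=(K+2)^2+2C_0 .
\]
Then $K+1\le k\le K+2$, and $\Psi=\Psi_{k(t)}$ satisfies
\begin{equation}\label{eq:sub}
 \tfrac12(\Psi_x^2-\Psi_y^2)+\Re b_0-\Psi_t\ge\tfrac12\big(-\dot k-k^2-2C_0\big)d^2\ge0 .
\end{equation}
Here the terms of order zero and one in $\xi$ cancel by the equations for $I$ and $y$.

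Let $m(t)=m_{k(t)}(t)$. At a maximum point, $m\le\vartheta-d^2/2$. So the point is interior whenever $m>\vartheta-\rho^2/2$, and $\vartheta-\rho^2/2<-2\vartheta$. At an interior maximum, $\ell$ and $\Psi$ have the same gradient, and $\ell_{xx}=-\ell_{yy}\ge-k$. By~\eqref{eq:ell} and~\eqref{eq:sub}, the lower right derivative of $m$ is then at least $-\e k/2-\max_{B_t}|b-b_0|$. By continuity, $m\ge-2\vartheta$ on $[t_a,t_b]$. At the maximum point at time $t_b$ we have $d^2/2\le3\vartheta$, and hence $m_{K+2}(t_b)\ge m(t_b)-d^2/2\ge-5\vartheta$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:fast}}

In this proof the constants $c,C,K$ may depend on $s$ but not on $\tau$. We first fix $\tau$ small and then let $\e\to0$. Set
\[
 t_1=t_s/4,\qquad t_0=t_s-\tau,\qquad T=t_s+\tau,\qquad g=h-h_*-Vt .
\]
Since $J(t_0)<s$, \eqref{eq:tail} and Theorem~\ref{thm:stable} show that, with probability tending to one,
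\begin{equation}\label{eq:early}
 \sup_{t\le T}\|F\|_{H^1}\le\e^{-C},\qquad\sup_{t\le t_0}\|g\|_{H^2}\le e^{-c_\tau/\e}.
\end{equation}
This is the first claim. From now on we assume~\eqref{eq:early}.

\emph{Step 1: the choice of paths.} Let $y(\cdot)$ be the arch of duration $T+\tau^{3/5}$, and set
\[
 p=\dot y,\qquad I(t)=\Phi_0(0)+\frac12\int_0^t\big(p^2+A(y)^2\big),\qquad\rho=y(T)/2 .
\]
On $[t_0,T]$ we have $-1+c\le p\le-c$ and $c\tau^{3/5}\le2\rho\le y\le C\tau^{3/5}$.

Let $t'\in[0,t_1]$, $t\in[t_0,T]$, and $|\xi|\le y(t)$. We construct a path from height $0$ at time $t'$ to height $y(t)+\xi$ at time $t$. Remove from the arch a time interval of length $t'$ centered at its top, and delay the rising part by $t'$. This does not increase the action. Then add, on $[3t_s/4,t]$, the affine function that goes from $0$ to $\xi$. The new path stays above $y(t)-|\xi|$ after time $3t_s/4$. By the Euler--Lagrange equation, for some $K$,
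\begin{equation}\label{eq:path}
 \Phi_0(0)+\text{action}\le I(t)+p(t)\xi+\frac K2\xi^2 .
\end{equation}
The choice $t'=0$, $\xi=-y(t)$ gives
\begin{equation}\label{eq:IJ}
 I(t)-p(t)y(t)\ge\Phi_0(0)+J(t)-C\tau^{6/5}.
\end{equation}

\emph{Step 2: one mode attains the bound.} We claim that there are integers $k_\e\in(0,2/\e]$ and deterministic points $z_\e\to iy(t_0)$ such that
\begin{equation}\label{eq:mode}
 \e\log\big|\U_*(t_0,0)(e^{-ik_\e x}Y_*)(z_\e)\big|\ge I(t_0)-o(1).
\end{equation}
Fix a small $\theta>0$, let $\tilde y(t)=y(t+\theta)$, and choose $k_\e$ with $\e k_\e\to\kappa:=A(y(\theta))+p(\theta)\in(0,2)$. For $Z=e^{-ik_\e z}Y_*$, $\e\log[Z]_y$ is attained at $x=0$ and converges to $\Phi_0(iy)+\kappa y$. This function has slope $p(\theta)$ at $\tilde y(0)$. Let $\tilde I(t)$ be its value there plus the action of $\tilde y$ on $[0,t]$.

Define $m_{K'}$ as in Lemma~\ref{lem:contact}, using $\tilde y$, $\tilde I$, the solution $\U_*(t,0)Z$, and a small fixed radius. Lemma~\ref{lem:line}, applied to the paths $\tilde y+\xi$, gives $m_{K'}\le o(1)$ on $[0,t_0]$ for a large $K'$. Also $m_{K'+2}(0)\ge-o(1)$. Applying Lemma~\ref{lem:contact} a bounded number of times, we get $m_{K'+2}(t_0)\ge-o(1)$. The two bounds force the maximum point to converge to $i\tilde y(t_0)$. As $\theta\to0$, $\tilde y(t_0)\to y(t_0)$ and $\tilde I(t_0)\to I(t_0)$, so a diagonal argument proves~\eqref{eq:mode}.

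\emph{Step 3: the noise excites this mode.} For $t\ge t_1$ write
\[
 \widetilde Y(t):=\U(t,t_1)Y(t_1)=Y^a(t)+Y^n(t),\qquad
 Y^n(t):=\frac\sigma\e\int_0^{t_1}\U(t,t')(FY)(t')\,dt' .
\]
We claim that, for each $\delta>0$, with probability tending to one,
\begin{equation}\label{eq:seed}
 \e\log|Y^n(z_\e,t_0)|\ge I(t_0)-s-7\delta .
\end{equation}
Let $\Gamma$ be the centered complex Gaussian variable obtained from $Y^n(z_\e,t_0)$ by replacing $\U$ and $Y$ with $\U_*$ and $Y_*$. By Lemma~\ref{lem:line}, \eqref{eq:path}, \eqref{eq:early}, and~\eqref{eq:Schwarz}, the two differ by at most $\sigma e^{(I(t_0)-c_\tau/2)/\e}$.

Let $\varphi(t')=\U_*(t_0,t')(e^{-ik_\e x}Y_*)(z_\e)$ on $[0,t_1]$, extended by zero. By~\eqref{eq:mode}, $|\varphi(0)|\ge e^{(I(t_0)-\delta)/\e}$. The generator of $\U_*$ maps $e^{-ik_\e x}Y_*$ to a function bounded by $\e^{-C}[Y_*]_0$. So Lemma~\ref{lem:line} and~\eqref{eq:path} give $|\varphi'|\le e^{(I(t_0)+\delta)/\e}$ on $(0,t_1)$. Testing against a bump function supported in $[0,\frac12e^{-2\delta/\e}]$, we find $\|\varphi\|_{H^{-1}(\R)}\ge c\,e^{(I(t_0)-4\delta)/\e}$.

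The Fourier modes of $F$ are orthogonal, and $w_k(\cdot/\e)$ has spectral density $2\e/(1+\e^2\nu^2)$ at frequency $\nu$. Hence
\[
 (\E|\Gamma|^2)^{1/2}\ge\e^C\sigma\|\varphi\|_{H^{-1}(\R)}\ge\sigma e^{(I(t_0)-5\delta)/\e}.
\]
Since $P\big(|\Gamma|\le\lambda(\E|\Gamma|^2)^{1/2}\big)\le2\lambda$, we obtain~\eqref{eq:seed} for all small $\delta$, and hence for all $\delta$.

The rest of the proof is deterministic. We assume~\eqref{eq:early}, \eqref{eq:seed} with $7\delta=\tau^2$, and
\begin{equation}\label{eq:contra}
 H(T)=\av{g(T)}\le\tau^2 ,
\end{equation}
and we derive a contradiction.

\emph{Step 4: an energy estimate.} Let $u=\partial_x\Phi_0|_{y=0}$ and $\cE=\int_{t_0}^T\|g_x\|_2^2\,dt$. We have
\begin{equation}\label{eq:g}
 g_t-\frac\e2g_{xx}=\big(ug_x+\Lambda g\big)+\Big((h_*'-u)g_x+\frac12g_x^2+f\Big).
\end{equation}
By~\eqref{eq:a}, $|u|\le C\log(2\pi/d)$ and $|u'|\le C/d$, where $d$ is the distance to the cusp. By Lemma~\ref{lem:cusp}(ii), $\|h_*'-u\|_2\to0$. Fix $1/q=0.51$. Duhamel's formula from time $t_0$, applied to the two brackets, gives $g=g_1+g_2$ on $[t_0,T]$, with
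\[
 \|g_1\|_q\le C\sqrt{\tau\cE},\qquad\|g_2\|_1\le\cE+o(1).
\]
Let $u_\lambda$ be $u$ cut off smoothly at distance $\lambda=\tau^{0.99}$ from the cusp. Up to a factor $C|\log\tau|$, the norms $\|u-u_\lambda\|_2$, $\|u_\lambda'\|_{q/(q-1)}$, and $\|u_\lambda'\|_\infty$ are bounded by $\lambda^{1/2}$, $\lambda^{-1/q}$, and $\lambda^{-1}$. Since $\av{h_*'g_x}=\av{(h_*'-u_\lambda)g_x}-\av{u_\lambda'g}$, for small $\tau$,
\begin{align*}
 \Big|\int_{t_0}^T\av{h_*'g_x}\Big|
 &\le C|\log\tau|\Big((\lambda^{1/2}+\tau\lambda^{-1/q})\sqrt{\tau\cE}+\frac\tau\lambda\,\cE\Big)+o(1)\\
 &\le\tau^{0.99}\sqrt\cE+\frac\cE8+o(1).
\end{align*}
Averaging~\eqref{eq:g} gives $H(T)=\frac12\cE+\int_{t_0}^T\av{h_*'g_x}+o(1)$. Thus~\eqref{eq:contra} implies
\begin{equation}\label{eq:E}
 \cE\le C\tau^{1.98},\qquad\|g_1\|_q\le C\tau^{1.49},\qquad\|g_2\|_1\le C\tau^{1.98}.
\end{equation}
The function $b-b_*$ is the convolution of $g$ with $2\zeta/(1-\zeta)^2$. Let $\mathcal P_y$ be the Poisson kernel. For $t\in[t_0,T]$ and heights $y\ge\rho\ge c\tau^{3/5}$, H\"older's inequality yields
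\begin{equation}\label{eq:off}
\begin{aligned}
 \mathcal P_y*|g|&\le C\big(\rho^{-1/q}\|g_1\|_q+\rho^{-1}\|g_2\|_1\big)\le C\tau^{1.18},\\
 [b-b_*]_y&\le C\big(\rho^{-1-1/q}\|g_1\|_q+\rho^{-2}\|g_2\|_1\big)\le C\tau^{0.58}.
\end{aligned}
\end{equation}

\emph{Step 5: the noise after time $t_1$ is negligible.} At every height, $[b-b_*]_y\le Cy^{-1/2}\|g_x\|_2$. For $t_0\le t'<t\le T$, use Lemma~\ref{lem:line} with the path that has height $(t-t')\min\{\alpha,1-\alpha\}^{3/4}$ at time $t'+\alpha(t-t')$. Along it $\int\dot y^2\le C\tau$ and $\int1/y\le C$, so
\[
 [\U(t,t')Z]_0\le e^{C(\tau+\sqrt\cE)/\e}[Z]_0\le e^{\sqrt\tau/\e}[Z]_0 .
\]
If $\sqrt\tau<s$, Duhamel's formula then gives $[Y(t)]_0\le3e^{\sqrt\tau/\e}[Y_*]_0$ on $[0,T]$. For $t_1\le t'\le t_0$, Lemma~\ref{lem:line} bounds the norm of $\U(t_0,t')$ by $e^{(J(3t_s/4)+o(1))/\e}$. Since $J(3t_s/4)<s$, we get, for small $\tau$,
\[
 \e\log[Y(T)-\widetilde Y(T)]_0\le\Phi_0(0)-s+J(3t_s/4)+2\sqrt\tau+o(1)\le\Phi_0(0).
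\]
As $\e\log|Y|=h_*+g$, it follows that
\begin{equation}\label{eq:real}
 \e\log|\widetilde Y(x,T)|\le\Phi_0(0)+|g(x,T)|+o(1)\qquad\text{on }\R .
\end{equation}

\emph{Step 6: growth above the axis.} Let $t\in[t_0,T]$, $-\rho\le\xi\le2\rho$, and $y'=y(t)+\xi$. The paths of Step~1 stay above $\rho$ after time $t_0$. So Lemma~\ref{lem:line}, \eqref{eq:path}, and~\eqref{eq:off} give
\begin{equation}\label{eq:up}
 \e\log[Y^n(t)]_{y'}\le I(t)-s+p(t)\xi+\frac K2\xi^2+C\tau^{1.58}.
\end{equation}
For $Y^a$ we use the path with $\dot y=-A(y)$ that ends at $y'$. Its action is the increment of $\Phi_0(iy)$, so
\[
 \e\log[Y^a(t)]_{y'}\le\Phi_0(iy')+C\tau^{1.58}\le\Phi_0(0)-y'+C\tau^{6/5}.
\]
On the other hand, by~\eqref{eq:IJ}, $I(t)-s+p(t)\xi\ge\Phi_0(0)-C\tau-(1-c)y'$. Since $y'\ge\rho\gg\tau$, the bound for $Y^a$ lies at least $c\rho$ below $I(t)-s+p(t)\xi$. Hence~\eqref{eq:seed} and~\eqref{eq:up} hold for $\widetilde Y$, up to $o(1)$.

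We apply Lemma~\ref{lem:contact} to $\widetilde Y$ on $[t_0,T]$, with $I-s$ in place of $I$ and $\vartheta=\tau^{3/2}\ll\rho^2$. The condition on $b$ follows from~\eqref{eq:off}. We conclude that the subharmonic function
\[
 \phi(z):=\e\log|\widetilde Y(z,T)|-\big(I(T)-s+p(T)(\Im z-y(T))\big)
\]
satisfies $\phi(z_0)\ge-5\tau^{3/2}$ at some point with $\rho\le\Im z_0\le3\rho$.

\emph{Step 7: the contradiction.} Consider the strip $0\le\Im z\le4\rho$. On its top, $\phi\le C\tau^{6/5}$ by~\eqref{eq:up}. On its bottom, \eqref{eq:real}, \eqref{eq:IJ}, and $J(T)-s\ge c\tau$ give $\phi\le|g(\cdot,T)|-c\tau$. Seen from $z_0$, the bottom has harmonic measure at least $1/4$, with density bounded by the Poisson kernel of the half-plane. Using~\eqref{eq:off}, we find
\[
 -5\tau^{3/2}\le\phi(z_0)\le C\tau^{6/5}+C\tau^{1.18}-c\tau/4 .
\]
This is false for small $\tau$. Hence~\eqref{eq:contra} fails, and the theorem is proved. \qed

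\section{The giant cusp and the a priori bounds}\label{sec:apriori}

\subsection{The proof of Lemma~\ref{lem:cusp}}\label{sec:cusp}

The existence of $h_*$ and the formula for its limit are due to~\cite{TFH}. We give proofs because we need convergence and quantitative bounds.

\emph{Step 1: existence.} The system~\eqref{eq:eta} characterizes the critical points of
\[
 \sum_j\Big(\eta_j-\frac\e2\log\sinh\eta_j\Big)-\e\sum_{j<k}\log\Big(\sinh\frac{\eta_k-\eta_j}2\sinh\frac{\eta_k+\eta_j}2\Big)
\]
on $\{0<\eta_1<\dots<\eta_N\}$. This function is strictly convex and blows up at the boundary. It is coercive, since $\log\sinh t\le t$ and $\frac\e2(2N-1)\le1-\e^2$. So there is exactly one solution.

The rational function $\frac{\e^2}2Y_*''/Y_*+b_*$ of $\zeta$ is bounded at infinity, and~\eqref{eq:eta} says that its residues at $z=\pi\pm i\eta_j$ vanish. It is zero at $\zeta=0$, hence identically zero. By~\eqref{eq:Y}, $h_*+Vt$ is a solution.

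\emph{Step 2: the gaps and the pole dynamics.} Let $d_m=\eta_m-\eta_{m-1}$, with $\eta_0=-\eta_1$. Sum~\eqref{eq:eta} over $j\ge m$. After cancellation, at most $2N-1$ terms remain for each $j$. All are positive, and the largest is $\coth(d_m/2)$. Therefore
\[
 1+\e^2\le\coth(d_m/2)\le2N/\e ,
\]
so $d_m\ge c\e^2$ and $\sinh^{-2}(d_m/2)\ge2\e^2$. This completes (i).

For (iii), set $z_{-j}=\bar z_j$ and $\eta_{-j}=-\eta_j$. The interactions cancel in the sum over all $2N$ indices, so $|\dot X|\le\mu$. The deviations $v_j=z_j-X-\pi-i\eta_j$ have sum zero. As long as $|v|\le\e^3$, they satisfy
\[
 \dot v_j=-\frac\e4\sum_{k\ne j}\frac{v_j-v_k}{\sinh^2((\eta_j-\eta_k)/2)}+O(\e^{-C}|v|^2)+O(\mu),
\]
where $k$ runs over $\pm1,\dots,\pm N$. The linear part is a graph Laplacian, and consecutive points are joined by edges of weight at least $\e^3/2$. Its spectral gap is thus at least $c\e^5$. The $\ell^2$ energy estimate and a continuity argument give $|v|\le\e^{-C}\mu$.

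\emph{Step 3: the limit of $b_*$.} Let
\[
 a_\e:=-i\e\frac{Y_*'}{Y_*}=\e\beta+\e\sum_{r\in\{r_j^{\pm1}\}}\frac{r\zeta}{1+r\zeta}.
\]
Then $\Re a_\e=1$ and $\Im a_\e=-h_*'$ on $|\zeta|=1$, and, by Step~1,
\begin{equation}\label{eq:Ricc}
 2b_*=a_\e^2+\e\zeta\partial_\zeta a_\e .
\end{equation}
The families $a_\e$ and $b_*$ are locally bounded off $(-\infty,0]$ and $(-\infty,-1]$ respectively. In the unit disk, $|b_*-\e^2\beta^2/2|\le C|\zeta|/|1+\zeta|$.

Let $\tilde a,\tilde b$ be limits along a subsequence, so that $\tilde a^2=2\tilde b$. In the disk, $\tilde b/\zeta$ has nonnegative real part by~\eqref{eq:star}, and it is not identically zero, so it has no zeros. Hence $\tilde a(w^2)$ extends from the right half of the disk to the odd holomorphic function $w\sqrt{2\tilde b(w^2)/w^2}$. This function is bounded by $C|1+w^2|^{-1/2}$, so it is the Poisson integral of its boundary values. Its real part is $1$ on the right half of the circle and $-1$ on the left half. It is therefore $\frac4\pi\arctan w$. Thus $a_\e\to a$ and $b_*\to b_0$.

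\emph{Step 4: the limit of $h_*$.} For $0<\zeta\le1$, $\alpha=a_\e-\e\beta$ is positive, and its formula shows that $\e\zeta\partial_\zeta\alpha\ge\max\{0,\e\alpha-\alpha^2\}$. By~\eqref{eq:Ricc}, both $\alpha^2-\e\alpha$ and $(1+2\beta)\e\alpha$ are at most $C\zeta$. Hence
\[
 \alpha\le\min\{C\e^{-2}\zeta,\ \e+C\sqrt\zeta\}.
\]
Since $\e\log(e^{\beta y}Y_*(iy))=\int_0^{e^{-y}}\alpha\,d\zeta/\zeta$, we obtain~\eqref{eq:Pi}. Moreover, the part of this integral over $(0,\kappa)$ is at most $C\sqrt\kappa+o(1)$, so $\e\log Y_*(iy)\to\Phi_0(iy)$.

In particular $h_*(0)\to\Phi_0(0)$. Also $h_*'\to u=-\Im a$ pointwise on $(-\pi,\pi)$. Finally $\av{h_*'^2}=2V\to1$, and $\av{u^2}=1$ because $\Re b_0=(1-u^2)/2$ has mean zero. So $h_*'\to u$ in $L^2$. \qed

\subsection{The proof of Lemma~\ref{lem:main}}

We take $t'=0$. By density, we may assume that the datum is smooth and belongs to some $\zeta^{-m}\cA$. We write $Z(t)$ for the solution and $\ell=\e\log|Z|$.

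\emph{Step 1: a barrier.} We claim that for each $\kappa>0$ there is a smooth periodic $\Phi$ on $\{y\ge0\}$ such that, for small $\e$,
\begin{equation}\label{eq:barrier}
 |\Phi-\Phi_0|\le\kappa,\qquad-A(y)\le\Phi_y\le0,\qquad
 \frac\e2\Phi_{xx}+\frac12(\Phi_x^2-\Phi_y^2)+\Re b\le\kappa .
\end{equation}
First, if $\lambda>0$ is small, then for $|x|<\pi$,
\[
 2\Re\big(b_0(x)-b_0(x+i\lambda)\big)=\big[1-(\Re a)^2(x+i\lambda)\big]-\big[(\Im a)^2(x)-(\Im a)^2(x+i\lambda)\big]\le\frac\kappa2 .
\]
To see this, use~\eqref{eq:a}. The first bracket is at most $1$ and the second is nonnegative. If $\cos(x/2)\ge M\lambda$, the first is at most $C/M$, which is less than $\kappa/2$ for a large $M$. If $\cos(x/2)<M\lambda$, then $|\Im a(x)|-|\Im a(x+i\lambda)|\ge c_M>0$, while $|\Im a(x)|\to\infty$ uniformly as $\lambda\to0$. So the second bracket then exceeds $1$.

Next, $\Re b_*(x)$ decreases in $|x|$ and converges locally uniformly to $\Re b_0(x)$, which tends to $-\infty$ at $\pm\pi$. Hence $\Re b\le\Re b_0(\cdot+i\lambda)+\kappa/2$ on $\R$ for small $\e$. By the maximum principle, the same holds in the half-plane.

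The Lipschitz function $\Phi_0(\cdot+i\lambda)$ solves $\frac12(\Phi_x^2-\Phi_y^2)+\Re b_0(\cdot+i\lambda)=0$ almost everywhere, and its $y$-derivative is uniformly continuous. Let $\Phi$ be its mollification in $x$ on a small fixed scale. Jensen's inequality for $\Phi_x^2$ gives~\eqref{eq:barrier}.

\emph{Step 2: part (i) for bounded times.} Initially $\ell\le\Phi+2\kappa$ on $\R$. Given a path with $y(0)=0$, let $m(t)$ be the maximum of $\ell-\Phi$ over the strip $0\le y\le y(t)$. At a maximum point, $\ell_x=\Phi_x$ and $\ell_{xx}\le\Phi_{xx}$. If the point is not on the top of the strip, then $\ell_y\le\Phi_y\le0$, so $\ell_t\le\kappa$ by~\eqref{eq:ell} and~\eqref{eq:barrier}. If it is on the top, then $k=\ell_y-\Phi_y\ge0$ and
\[
 \ell_t+\dot yk\le\kappa+(\dot y+A)k-\frac{k^2}2\le\kappa+\frac12(\dot y+A)^2 .
\]
Therefore
\begin{equation}\label{eq:strip}
 m(t)\le\kappa(2+t)+\frac12\int_0^t\big(\dot y+A(y)\big)^2 .
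\end{equation}
Along an arch $\int\dot yA(y)=0$, so the last term is $J(t)$. Since $\kappa$ is arbitrary, (i) holds for $t$ in any fixed bounded interval.

\emph{Step 3: far from the axis.} By~\eqref{eq:star} and the Schwarz lemma, $|b-\e^2\beta^2/2|\le Ce^{-y}$ for $y\ge1$. On the line of height $\bar y=4\log(1/\e)$, write $W=e^{-i\beta z}Z=W_0+W^\perp$, where $W_0$ is the mean. The generator for $W$ is a Fourier multiplier plus a potential of size $O(\e^3)$. The symbol is $-\frac\e2m(m+2\beta)$, which vanishes at $m=0$ and is at most $-\e^2$ otherwise, by Assumption~\ref{ass:e}. Consequently the cone $\{|W_0|>\|W^\perp\|_2\}$ is forward invariant, and outside it $\|W^\perp\|_2$ decays at rate at least $\e^2/2$.

Fix an interval $[t_a,t_b]$. Let $W^1$ be the solution with $W^1(t_a)=1$. It has mean $1$ and stays in the cone. Let $\gamma=W_0(t_b)$. Then $W-\gamma W^1$ is outside the cone at time $t_b$, hence on all of $[t_a,t_b]$. It follows that
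\begin{equation}\label{eq:cone}
 |\gamma|\le2\|W(t_a)\|_2,\qquad\|(W-\gamma W^1)(t_b)\|_2\le2e^{-\e^2(t_b-t_a)/2}\|W(t_a)\|_2 .
\end{equation}
Parabolic smoothing over a unit time turns $L^2$ bounds into $L^\infty$ bounds, at the cost of a factor at most $C/\e$. In particular, $[Z]_{\bar y}$ grows by at most $C/\e$ over any time interval.

For (ii), take $[t_a,t_b]=[1,t-2]$ and apply~\eqref{eq:cone} to $Z$ and to $Z^a$, whose mean is $1$. Eliminating $W^1$ bounds $Z-\gamma Z^a$ at height $\bar y$. By Lemma~\ref{lem:line}, going up to $\bar y$ in the first unit of time and coming down in the last costs a factor $e^{C\bar y^2/\e}$. This is absorbed by the decay, since $\e^2t\ge\e^{-2}$.

\emph{Step 4: part (i) for long times.} Choose $y_0\ge1$ with $e^{-y_0/2}\le\delta$. The path $\dot y=A(y)$ reaches $y_0$ at some time $T_0$. Along it, $\frac12\int(\dot y+A)^2=2\int_0^{y_0}A<s_*$. For small $\kappa$, \eqref{eq:strip} gives
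\[
 \ell(\cdot,T_0)\le\Phi+s_*+\delta\qquad\text{for }0\le y\le y_0 .
\]
We claim that $\ell\le s_*+C\delta$ on the line $y=y_0$ for all $t\ge T_0$. This holds at $T_0$, because $\Phi\le C\delta$ there. For $t>T_0$, use the path that rises from $y_0$ and returns to it at time $t$, with speed $e^{-y/2}+\e$, and waits at height $\bar y$ if it gets there. While the path moves, $\frac12\dot y^2+\Re b\le C\dot y^2$. So the integral in Lemma~\ref{lem:line} is at most $C\int_{y_0}^{\bar y}(e^{-y/2}+\e)\,dy\le C\delta$. By Step~3, waiting costs a factor $C/\e$. The claim follows.

Now let $\mu=\delta/y_0$ and take $\kappa<\mu^2/2$. Consider $\ell-\Phi+\mu y$ on the strip $0\le y\le y_0$. It is at most $s_*+C\delta$ at time $T_0$ and, since $\Phi\ge-\kappa$, on the top of the strip. At any other maximum point, $\ell_y\le\Phi_y-\mu$, and hence $\ell_t\le\kappa-\mu^2/2<0$. Thus $\ell\le\Phi+s_*+C\delta$ on $\R$ for all $t\ge T_0$. Since $J(t)\to s_*$ and $h_*\to\Phi_0$ uniformly, this and Step~2 prove (i), after renaming $\delta$. \qed

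\end{document}
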